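\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\divo}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Crystalline flow with a contact angle]{A level set crystalline mean curvature flow\\ with a contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

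\begin{document}

\begin{abstract}
We study the motion by crystalline mean curvature of a droplet that meets a flat substrate
according to Young's law, in any dimension. All approximations by smooth anisotropies converge to
one level set flow, which satisfies the comparison principle, unless the wetting coefficient is the
height of a vertex of the Wulff shape. At each such height the flow can jump as a function of the
coefficient, and the approximations then have no common limit. For the Neumann problem in a
strictly convex container there is no exceptional case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A small crystal that rests on a substrate takes at equilibrium the shape found by
W.~L.~Winterbottom \cite{W67}: the Wulff shape, cut by a horizontal plane whose height is the
wetting coefficient. The corresponding evolution is the crystalline mean curvature flow of
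S.~B.~Angenent and M.~E.~Gurtin \cite{AG89} and J.~Taylor \cite{T91}, with Young's law imposed along
the contact line. In the whole space this flow is now known to be well posed. In the presence of a
wall, to our knowledge, no uniqueness theorem for general initial shapes has been available. The
difficulty is that the speed of a facet attached to the wall depends nonlocally on the boundary
condition, while the known uniqueness proofs translate solutions in all directions.

The purpose of this paper is to determine exactly for which wetting coefficients the crystalline
droplet problem on a flat substrate is well posed. There are finitely many exceptional values, and
they can be read off from the Wulff shape.

Let us describe the problem. Let $n\ge2$. An \emph{anisotropy} is a convex, positively
one-homogeneous function $\sigma$ on $\R^n$ that is positive away from the origin. It need not be
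even. Its Wulff shape is $W=\partial\sigma(0)$. We call $\sigma$ \emph{crystalline} if $W$ is a
polytope, and \emph{smooth} if $\sigma\in C^\infty(\R^n\setminus\{0\})$ and $\nabla^2\sigma(p)$ is
positive definite on $p^\perp$ for all $p\ne0$. We write $x=(x',x_n)$ and consider two kinds of
domains $\Omega$, with outer unit normal $N$:
\begin{itemize}
\item[(H)] the half-space $\Omega=\{x_n>0\}$;
\item[(C)] a bounded convex domain whose boundary is smooth and contains no line segment.
\end{itemize}
Fix a point $w$ in the interior of $W$. A droplet $E\subset\Omega$ with outer normal $\nu$ has the
energy
\[
\int_{\Omega\cap\partial E}\sigma(\nu)\,d\mathcal H^{n-1}
-\int_{\partial\Omega\cap\partial E}\beta\,d\mathcal H^{n-1},\qquad \beta:=-w\cdot N .
\]
In case (H) the \emph{wetting coefficient} $\beta=w_n$ is an arbitrary constant in the partial
wetting range $-\sigma(-e_n)<\beta<\sigma(e_n)$. In case (C) the choice $w=0$ gives the Neumann
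problem.

For smooth $\sigma$ the first variation of the energy consists of the anisotropic mean curvature
$\kappa=\divo\nabla\sigma(\nu)$ and a term on the contact line. We let the droplet move with the
outer normal velocity
\begin{equation}\label{law}
V=f(\nu,-\kappa)\quad\text{in }\Omega,\qquad\qquad
(\nabla\sigma(\nu)-w)\cdot N=0\quad\text{on }\partial\Omega .
\end{equation}
The second equation is Young's law. Throughout, $f\in C(S^{n-1}\times\R)$ is nondecreasing in its
second variable and $|f(\nu,\lambda)|\le C_f(1+|\lambda|)$. Typical laws are $V=-\kappa$ and
$V=c-\kappa$. Writing the droplet as $\{u(\cdot,t)<0\}$ and letting every level set of $u$ move by
\eqref{law}, we arrive at
\begin{equation}\label{P}
\left\{
\begin{aligned}
u_t+F\big(\nabla u,\divo\nabla\sigma(\nabla u)\big)&=0&&\text{in }\Omega\times(0,\infty),\\
(\nabla\sigma(\nabla u)-w)\cdot N&=0&&\text{on }\partial\Omega\times(0,\infty),
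\end{aligned}\right.
\end{equation}
where $F(p,\lambda)=|p|f(p/|p|,-\lambda)$ and $F(0,\lambda)=0$. The function $F$ is continuous and
nonincreasing in $\lambda$. Initial data $u_0\in C(\cl\Omega)$ are always constant outside a bounded
set.

When $\sigma$ is smooth, \eqref{P} has a unique viscosity solution for each $u_0$. For a general
$\sigma$ neither line of \eqref{P} has a pointwise meaning. As in \cite{CMNP}, we look for a
solution via approximation. A \emph{smooth approximation} of $(\sigma,w)$ is a sequence
$(\sigma_k,w_k)$ such that $\sigma_k$ is a smooth anisotropy, $\sigma_k\to\sigma$ locally uniformly
and $w_k\to w$.

In case (H) one more notion is needed. For $p'\in\R^{n-1}$ consider the points of the vertical line
$\{p'\}\times\R$ at which $\sigma(p)-\beta p_n$ is least. If there is more than one, they form a
\emph{critical segment}. We say that $\beta$ is \emph{critical} if a critical segment exists. For
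crystalline $\sigma$ this happens if and only if the plane $\{z_n=\beta\}$ contains a vertex of $W$
(Lemma~\ref{le:critical}). Thus a cube with a horizontal face has no critical value, and an
octahedron with a vertical diagonal has only $\beta=0$. Our hypothesis in case (H) is
\begin{equation}\label{R}
F(\cdot,\lambda)\text{ is constant on every critical segment, for every }\lambda\in\R .
\end{equation}
It holds for every law if $\beta$ is not critical. It holds for every $\beta$ if
$V=-(\sigma(\nu)-w\cdot\nu)\kappa$.

\begin{theorem}[Unique existence]\label{th:main}
Let $\sigma$ be any anisotropy on $\R^n$. Assume either \textup{(C)}, or \textup{(H)} and \eqref{R}.
For each $u_0$ there is a function $u\in C(\cl\Omega\times[0,\infty))$ such that, for every smooth
approximation of $(\sigma,w)$, the solutions $u_k$ of \eqref{P} with initial data $u_0$ converge to
$u$ locally uniformly on $\cl\Omega\times[0,\infty)$.

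If $v$ corresponds in the same way to $v_0\ge u_0$, then $v\ge u$. Among data that are positive
outside a bounded set, $\{u<0\}$ depends only on $\{u_0<0\}$, and $\{u\le0\}$ depends only on
$\{u_0\le0\}$.
\end{theorem}

Hence every bounded initial droplet generates a unique level set flow. For crystalline $\sigma$ no
critical value can be admitted for all laws.

\begin{theorem}[Instability]\label{th:instability}
Assume \textup{(H)}. Let $\sigma$ be crystalline and let $\beta$ be critical. For one of the two laws
$V=\pm1-\kappa$ there are data $u_0$, with $\{u_0<0\}$ a spherical cap, and two smooth
approximations of $(\sigma,w)$ whose solutions $u_k^\pm$ have the following property. For every small
$t>0$ there are a nonempty open set $O\subset\Omega$ and $b>0$ such that
\[
u_k^+(\cdot,t)\le-b\quad\text{and}\quad u_k^-(\cdot,t)\ge b\qquad\text{on }O\text{ for all large }k .
\]
The same two inequalities hold, for all small $\delta>0$, for the flows of Theorem~\ref{th:main} with
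the coefficients $\beta+\delta$ and $\beta-\delta$, respectively.
\end{theorem}

So at a critical value no unique solution can depend continuously on $\beta$. The reason is that
Young's law then holds for a whole interval of contact angles. If the wall wets slightly more, a foot
with a different angle can grow from the contact line, and its size does not vanish with the
perturbation. In dimensions $n\ge3$ the same instability occurs without a driving force, for a
non-polyhedral anisotropy; see Example~\ref{ex:cone}.

Let us place these results among earlier ones. The level set method goes back to \cite{CGG,ES}. For
smooth energies it was extended to the Neumann problem in convex domains by Y.~Giga and M.-H.~Sato
\cite{GS93}, and to contact angle conditions in \cite{B99,IS04}. For crystalline energies without a
wall, well-posedness was proved by M.-H.~Giga and Y.~Giga \cite{GG01} in the plane, and by Y.~Giga and
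N.~Po\v z\'ar in $\R^3$ \cite{GP16} and later in $\R^n$ \cite{GP18}. A.~Chambolle, M.~Morini and
M.~Ponsiglione \cite{CMP}, and the same authors with M.~Novaga \cite{CMNP}, treated every anisotropy
in $\R^n$, for laws that are linear in $\kappa$ with a convex mobility; see also the survey
\cite{GP22} and the recent paper \cite{ADMS}. For droplets, weak solutions have been constructed by
minimizing movements in the isotropic case \cite{BK18} and in the anisotropic case \cite{K24}.
T.~Eto and J.~Jang \cite{EJ26} recently proved the convergence of such a scheme for the mean curvature
flow with a contact angle in a smooth domain. None of these works gives uniqueness for a crystalline
energy with a wall.

\begin{remark}
We do not treat a variable coefficient on a flat substrate, coefficients other than $-w\cdot N$ in a
container, or nonconvex containers. At a critical $\beta$ we do not classify all the laws for which
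the conclusion of Theorem~\ref{th:main} survives.
\end{remark}

\subsection*{The resolvent method and the contribution of this paper}

Our proof is built on two ideas of Giga and Po\v z\'ar \cite{GP16}, which have their roots in
\cite{GG98,GGP14}. The first is to carry an additional shift $\zeta$ through the doubling of
variables, in order to control the gradient at a contact point. The second is to replace a test
function $\psi$ by its resolvent
\[
\vp_a=(I+a\,\partial\mathcal E)^{-1}\psi,\qquad \mathcal E(\vp)=\int\sigma(D\vp).
\]
The nonlocal curvature of $\vp_a$ is the continuous function $(\vp_a-\psi)/a$, and it is the uniform
limit of local curvatures of smooth functions.

In \cite{GP16} the resolvent is applied to a faceted function whose curvature is already known. We
construct no such functions at the wall. Instead we apply the resolvent, with Young's law as its
natural boundary condition, to a function that is merely squeezed between a subsolution and a
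supersolution. Its value at one contact point gives a number $c_a$. This number bounds the curvature
from above for the subsolution and from below for the supersolution, so the curvature itself never
has to be identified.

The wall restricts the doubling. Distances have to be measured with the gauge of $W-w$, because it is
for this gauge that convexity of $\Omega$ rules out the boundary condition. This combines the use of
convexity in \cite{GS93} with the anisotropic distance of \cite{CMP}. A crystalline gauge does not
determine the gradient at a contact point, and the shift has to supply the missing information. In a
strictly convex container there is room for small shifts in all directions. On a flat wall we can
shift only horizontally. This fixes the horizontal part of the gradient, and the gauge fixes the value
of $\sigma(p)-w\cdot p$. Together they leave at most two possible gradients, except on a critical
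segment. Theorem~\ref{th:instability} shows that this exception is not an artifact of the method.

\subsection*{Outline}

Section~\ref{sec:wall} collects elementary facts about anisotropies and walls. The resolvent problem
is studied in Section~\ref{sec:resolvent}, and viscosity solutions for smooth anisotropies are
recalled in Section~\ref{sec:visc}. Section~\ref{sec:comparison} contains the comparison principle.
Barriers at a critical coefficient are constructed in Section~\ref{sec:instability}. The two theorems
above are deduced in Section~\ref{sec:wp}.

\section{Anisotropies and the wall}\label{sec:wall}

\subsection{Normalization and polar functions}

The function $\sigma(p)-w\cdot p$ is again an anisotropy. It has the same curvature and the same
critical segments as $\sigma$, and it is smooth if $\sigma$ is. We replace $\sigma$ by it, and
$\sigma_k$ by $\sigma_k(p)-w_k\cdot p$. Thus, from here to the end of Section~\ref{sec:comparison},
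\[
w=w_k=0,\qquad c_0|p|\le\sigma(p),\ \sigma_k(p)\le C_0|p|,
\]
where $c_0,C_0>0$ do not depend on $k$. The boundary condition becomes
$\nabla\sigma(\nabla u)\cdot N=0$.

Let $\gamma(\xi)=\max\{\xi\cdot p:\sigma(p)\le1\}$ be the polar of $\sigma$, and let $\gamma_k$ be the
polar of $\sigma_k$. Then $\gamma_k\to\gamma$ locally uniformly. For $\xi\neq0$ and $\sigma(p)=1$,
\begin{equation}\label{polar}
p\in\partial\gamma(\xi)\iff p\cdot\xi=\gamma(\xi)\iff \xi/\gamma(\xi)\in\partial\sigma(p),
\end{equation}
and every $p\in\partial\gamma(\xi)$ satisfies $\sigma(p)=1$. If $\sigma$ is smooth, then so is $\gamma$,
and
\begin{equation}\label{wulff}
\nabla\sigma(\nabla\gamma(\xi))=\frac{\xi}{\gamma(\xi)},\qquad
\divo\nabla\sigma(\nabla\gamma(\xi))=\frac{n-1}{\gamma(\xi)} .
\end{equation}

\begin{lemma}\label{le:flux}
Let $\sigma$ be smooth and $|e|=1$. Suppose that $p=0$ or $\nabla\sigma(p)\cdot e\ge0$. Then for $s>0$
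we have $\sigma(p+se)>\sigma(p)$ and $\nabla\sigma(p+se)\cdot e>0$.
\end{lemma}

\begin{proof}
If $p$ is not parallel to $e$, then $s\mapsto\sigma(p+se)$ is strictly convex and has a nonnegative
derivative at $0$. Otherwise $p$ is a nonnegative multiple of $e$, because
$\nabla\sigma(-e)\cdot e=-\sigma(-e)<0$, and then $\sigma(p+se)=\sigma(p)+s\sigma(e)$.
\end{proof}

\subsection{Shifts and critical values}

We define the space of admissible shifts by
\[
Z=\R^{n-1}\times\{0\}\quad\text{in case (H)},\qquad Z=\R^n\quad\text{in case (C)},
\]
and write $P_Z$ for the orthogonal projection onto $Z$.

\begin{lemma}\label{le:shift}
For each $r_1>0$ there is $b>0$ with the following property. Let $x\in\partial\Omega$,
$y\in\cl\Omega$, $\zeta\in Z$, $|\zeta|\le b$, and suppose that $\xi=x-y+\zeta$ satisfies
$|\xi|\ge r_1$. Then $\xi\cdot N(x)\ge0$. The inequality is strict in case \textup{(C)}, and also in
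case \textup{(H)} if $y\in\Omega$.
\end{lemma}

\begin{proof}
In case (H) we have $\xi\cdot N=y_n$. In case (C) the function $(x-y)\cdot N(x)$ has a positive
minimum on the compact set of pairs with $|x-y|\ge r_1/2$. Take $b$ smaller than this minimum and than
$r_1/2$.
\end{proof}

\begin{lemma}\label{le:critical}
A smooth anisotropy has no critical segment. A crystalline one has a critical segment if and only if
a vertex of $W$ lies in $\{z_n=0\}$.
\end{lemma}

\begin{proof}
On the line $p'=0$ the only minimizer of $\sigma$ is the origin. On any other vertical line a smooth
$\sigma$ is strictly convex. Now let $W$ be a polytope. If $p$ lies in the relative interior of a
critical segment, then the face $\partial\sigma(p)$ of $W$ lies in $\{z_n=0\}$, and this face contains
a vertex. Conversely, if $z$ is a vertex with $z_n=0$, then $\sigma(p)=z\cdot p$ on an open cone, where
it does not depend on $p_n$.
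\end{proof}

\section{The resolvent problem}\label{sec:resolvent}

In case (C) let $D=\Omega$. In case (H) let $D=(\R^{n-1}/L\mathbb Z^{n-1})\times(0,L)$ for some $L>0$.
Let $\sigma_k\to\sigma$ be smooth anisotropies.

We first make $\sigma_k$ uniformly convex. Let $\Phi_k$ be a smooth convex nondecreasing function that
is constant near $0$ and equal to the identity on $[1/(2k),\infty)$. Let $Q_k\in C^\infty(\R^n)$ be
uniformly convex with bounded Hessian, with $|Q_k-\sigma_k^2/2|\le1$, and with $Q_k=\sigma_k^2/2$ on
$\{\sigma_k\ge1/2\}$. Such a function is obtained by mollifying $\sigma_k^2/2$ near the origin. We set
\[
H_k=\Phi_k\circ\sigma_k+\e_kQ_k,
\]
where $\e_k>0$ tends to zero so fast that
\begin{equation}\label{ek}
\e_k\,\|\nabla^2Q_k\|_\infty\,\|\nabla^2(\gamma_k^2)\|_\infty\to0 .
\end{equation}
Then $H_k\to\sigma$ locally uniformly, and on $\{\sigma_k\ge1/2\}$ we have
\begin{equation}\label{Hk}
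H_k=\sigma_k+\e_kQ_k,\qquad \nabla H_k=(1+\e_k\sigma_k)\nabla\sigma_k .
\end{equation}

Let $\delta_k\to0$ be real numbers, with $\delta_k=0$ in case (C). Given $\psi\in\Lip(\cl D)$ and $a>0$,
let $\vp_{a,k}$ be the minimizer in $H^1(D)$ of
\[
I_k(\vp)=\int_D H_k(\nabla\vp)+\delta_k\,\partial_n\vp+\frac{(\vp-\psi)^2}{2a}\,dx .
\]
The integrand $H_k$ is smooth and uniformly convex, with bounded Hessian. By the classical regularity
theory for conormal problems \cite{LU68,L88}, $\vp_{a,k}\in C^2(D)\cap C^1(\cl D)$, and
\begin{equation}\label{res}
\vp_{a,k}-a\divo\nabla H_k(\nabla\vp_{a,k})=\psi\quad\text{in }D,\qquad
\nabla H_k(\nabla\vp_{a,k})\cdot N=\delta_k\quad\text{on }\partial D\cap\partial\Omega .
\end{equation}
In case (H) the condition $\partial_nH_k(\nabla\vp_{a,k})=-\delta_k$ holds on both components of
$\partial D$.

\begin{proposition}\label{pr:resolvent}
As $k\to\infty$, the functions $\vp_{a,k}$ converge uniformly on $\cl D$ to a function $\vp_a$. The
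limit depends only on $\sigma$, $\psi$ and $a$, and not on the sequences $\sigma_k$, $H_k$, $\delta_k$.
Moreover, $\vp_a\to\psi$ uniformly as $a\to0$.
\end{proposition}

\begin{proof}
We write $\vp=\vp_{a,k}$ and first show that, for large $k$, its Lipschitz constant is bounded
independently of $a$ and $k$. We use the following consequence of \eqref{res}. If $x,y\in D$ and
$h\mapsto\vp(x+h)-\vp(y+h)$ has a local maximum at $h=0$, then the gradients of $\vp$ at $x$ and $y$
agree and the Hessians are ordered. Therefore
\begin{equation}\label{twopoint}
\vp(x)-\vp(y)\le\psi(x)-\psi(y).
\end{equation}

\emph{Case \textup{(C)}.} Let $\Lambda=1+C_0\Lip\psi$, so that
$\psi(x)-\psi(y)\le\Lambda\gamma_k(x-y)$. Suppose that $\vp(x)-\vp(y)-\Lambda\gamma_k(x-y)$ has a
positive maximum, attained at $(x,y)$, and let $p=\Lambda\nabla\gamma_k(x-y)$. Then
$\sigma_k(p)=\Lambda\ge1$. If $x\in\partial\Omega$, then $\nabla\vp(x)=p+sN$ for some $s\ge0$, and
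$\nabla\sigma_k(p)\cdot N(x)>0$ by \eqref{wulff} and strict convexity. Lemma~\ref{le:flux} and
\eqref{Hk} give $\nabla H_k(\nabla\vp(x))\cdot N>0$, contrary to \eqref{res}. The same argument with
$-N$ excludes $y\in\partial\Omega$. Now \eqref{twopoint} shows that the maximum is not positive.

\emph{Case \textup{(H)}.} Subtract the equations for $\vp(\cdot+h)$ and $\vp$, where $h\in Z$, and test
with $(\vp(\cdot+h)-\vp-|h|\Lip\psi)_+$. This gives $|\nabla'\vp|\le\Lip\psi$. Let $p$ be the gradient
of $\vp$ at a point of $\partial D$. If $\sigma_k(p)\ge1/2$, then $|\partial_n\sigma_k(p)|\le|\delta_k|$
by \eqref{Hk}, and convexity yields
\[
c_0|p|\le\sigma_k(p)\le\sigma_k(p',0)+p_n\partial_n\sigma_k(p)\le C_0|p'|+|\delta_k||p| .
\]
So $|\nabla\vp|\le C$ on $\partial D$. Consider $\pm(\vp(x+se_n)-\vp(x))$ for $0\le x_n\le L-s$. At an
interior maximum this is at most $s\Lip\psi$ by \eqref{twopoint}. At $x_n=0$ and $x_n=L-s$ it is at most
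$s(C+o(1))$ as $s\to0$. Hence $|\partial_n\vp|\le\max(C,\Lip\psi)$.

In both cases $I_k(\vp)\le I_k(\psi)$ now gives $\|\vp-\psi\|_{L^2}^2\le Ca$. Together with the
Lipschitz bound this implies $\|\vp-\psi\|_\infty\le Ca^{1/(n+2)}$ for $a\le1$. Every subsequence of
$(\vp_{a,k})_k$ has a uniformly convergent subsequence. By weak lower semicontinuity its limit
minimizes $\int_D\sigma(\nabla\vp)+(\vp-\psi)^2/(2a)$ among Lipschitz functions. This functional is
strictly convex, so the limit is unique.
\end{proof}

\section{Viscosity solutions}\label{sec:visc}

In this section $\sigma$ is smooth. For $p\ne0$ and a symmetric matrix $X$ let
$G(p,X)=F(p,\tr(\nabla^2\sigma(p)X))$, and let $G_*$ and $G^*$ be the semicontinuous envelopes of $G$.
Since $|G(p,X)|\le C(|p|+|X|)$, both envelopes vanish at $(0,0)$. The following is the usual
definition \cite{CIL,G06}, with the boundary condition taken in the viscosity sense.

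\begin{definition}\label{def:visc}
A bounded upper semicontinuous function $u$ on $\cl\Omega\times[0,\infty)$ is a \emph{subsolution} of
\eqref{P} if the following holds. Let $\vp$ be of class $C^2$, and let $u-\vp$ have a local maximum
relative to $\cl\Omega\times(0,\infty)$ at $(x,t)$. Suppose that either $x\in\Omega$, or
$x\in\partial\Omega$, $\nabla\vp\ne0$ and $\nabla\sigma(\nabla\vp)\cdot N>0$ at $(x,t)$. Then
$\vp_t+G_*(\nabla\vp,\nabla^2\vp)\le0$ at $(x,t)$.

\emph{Supersolutions} are lower semicontinuous, and are defined with minima, $G^*$, and the two
inequalities reversed.
\end{definition}

A closed set $A\subset\cl\Omega\times[0,\infty)$ is a \emph{subflow} if $\one_A$ is a subsolution. A
closed set $B$ is a \emph{superflow} if $-\one_B$ is a supersolution. Time slices are denoted by $A(t)$
and $B(t)$.

If $u$ is a subsolution and $v$ is a supersolution, then $\{u\ge c\}$ is a subflow and $\{v\le c\}$ is a
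superflow. This is the standard invariance of geometric equations \cite[Chapter 4]{G06}. Indeed,
$\vartheta\circ u$ is a subsolution whenever $\vartheta$ is smooth and $\vartheta'>0$, because the
boundary condition involves only the direction of the gradient. The function $\one_{\{u\ge c\}}$ is an
upper relaxed limit of such functions.

\begin{lemma}[Uniform propagation]\label{le:speed}
For every $\rho>0$ there is $\tau>0$, depending only on $\rho,n,c_0,C_0,C_f$, with the following
property. If $A$ is a subflow or a superflow, $(z,t_2)\in A$ and $\max(0,t_2-\tau)\le t_1\le t_2$, then
$A(t_1)$ meets the closed ball $\cl B_\rho(z)$.
\end{lemma}

\begin{proof}
Let $\Theta$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ on $[\rho/C_0,\infty)$. Put
$\chi(x)=\Theta(\gamma(x-z))$, so that $\chi=1$ outside $B_\rho(z)$. By \eqref{wulff},
\[
|G(\nabla\chi,\nabla^2\chi)|\le\frac{C_f}{c_0}\sup_{s>0}\Theta'(s)\Big(1+\frac{n-1}s\Big)=:M
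\]
where $\nabla\chi\ne0$. Where $\nabla\chi=0$ we also have $\nabla^2\chi=0$. At points of
$\partial\Omega$ either $\nabla\chi=0$ or $\nabla\sigma(\nabla\chi)\cdot N\ge0$, since $\Omega$ is convex.

Let $\tau=1/(2M+2)$, and suppose that $A$ is a subflow for which $A(t_1)$ misses the ball. Choose a
smooth $\omega\ge0$ on $\cl\Omega$ with bounded derivatives and $\nabla\omega=N$ on $\partial\Omega$.
For small $\delta>0$ let
\[
\vp=\chi+(M+1)(t-t_1)+\delta\omega+\frac\delta{t_2+1-t} .
\]
The function $\one_A-\vp$ is positive at $(z,t_2)$, and nonpositive for $t=t_1$ and outside the ball.
It therefore attains its maximum over $t_1\le t<t_2+1$ at a point with $t>t_1$. If this point lies on
$\partial\Omega$, then $\nabla\sigma(\nabla\vp)\cdot N>0$ there by Lemma~\ref{le:flux}. In either case
$M+1+G_*(\nabla\vp,\nabla^2\vp)\le0$. Letting $\delta\to0$ we get $M+1\le M$, which is absurd. For a
superflow we use $-\Theta(\gamma(z-x))$ in the same way.
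\end{proof}

By iteration, if $A(t)$ is nonempty then so are all earlier slices, and a subflow or superflow with a
bounded initial slice stays bounded on bounded time intervals. Applying the lemma to level sets, we
see that a solution with initial data $u_0$ satisfies $\inf u_0\le u\le\sup u_0$ and
\begin{equation}\label{initial}
\min_{\cl B_\rho(z)\cap\cl\Omega}u_0\le u(z,t)\le\max_{\cl B_\rho(z)\cap\cl\Omega}u_0
\qquad\text{for }0\le t\le\tau .
\end{equation}

\section{Comparison principle}\label{sec:comparison}

Now $\sigma$ is again an arbitrary anisotropy. We write $\limsup A_k$ for the set of all limits of
subsequences of points of $A_k$.

\begin{theorem}[Comparison principle]\label{th:comparison}
Assume either \textup{(C)}, or \textup{(H)} and \eqref{R}. Let $\sigma_k$ and $\tilde\sigma_k$ be smooth
anisotropies that converge to $\sigma$. Let $A_k$ be a subflow for $\sigma_k$, and let $B_k$ be a
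superflow for $\tilde\sigma_k$. Suppose that $\bigcup_kA_k(0)$ or $\bigcup_kB_k(0)$ is bounded, and that
$\limsup A_k(0)$ and $\limsup B_k(0)$ are disjoint. Then $\limsup A_k$ and $\limsup B_k$ are disjoint.
\end{theorem}

Suppose that the two limits have a common point. We pass to subsequences, separately for the two
sequences, along which this point is approached and $A_k\to A$, $B_k\to B$ in the sense of Kuratowski.
This means that $A=\limsup A_k$ and that each point of $A$ is a limit of points of $A_k$, and likewise
for $B$.

By Lemma~\ref{le:speed}, the slices $A(0)$ and $B(0)$ are disjoint, and one of $A$, $B$ is bounded on
bounded time intervals. So there is a first time $t_0>0$ at which $A(t_0)$ meets $B(t_0)$. For
$0\le t\le t_0$ let
\[
d(t)=\min\{\gamma(x-y):x\in A(t),\ y\in B(t)\}.
\]
This function is lower semicontinuous, and positive on $[0,t_0)$. The conclusion of
Lemma~\ref{le:speed} passes to the limits $A$ and $B$, and shows that $d$ is finite and that
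$d(t)\to0$ as $t\uparrow t_0$. Pick $t_1\in(0,t_0)$ with $d(t_1)<d(0)/2$, and a smooth function
$\theta$ with
\[
\theta'>0,\qquad\theta(0)=0,\qquad\theta(t_1)<d(0)/2,\qquad\theta(t_0)>d(0).
\]
Then $d+\theta$ attains its minimum over $[0,t_0]$ only in $(0,t_0)$.

From now on all times are restricted to $[0,t_0]$. For $\e>0$ we minimize
\[
\Psi(x,t,y,s,\zeta)=\gamma(x-y-\zeta)+\frac{|\zeta|^2+(t-s)^2}{2\e}+\theta(t)
\]
over $(x,t)\in A$, $(y,s)\in B$ and $\zeta\in Z$. As $\e\to0$, the minimizers accumulate only at points
where $\zeta=0$, $s=t$, $\gamma(x-y)=d(t)$ and $t$ minimizes $d+\theta$. Hence there is $r_0>0$ such
that, for all small $\e$, every minimizer satisfies $t,s\in(0,t_0)$ and $\gamma(x-y-\zeta)\ge2r_0$. Let
$b$ be given by Lemma~\ref{le:shift} for $r_1=c_0r_0/2$.

We fix $\e$ so small that, in addition, $|\zeta|\le b$ at every minimizer. We also fix one minimizer
$(\hat x,\hat t,\hat y,\hat s,\hat\zeta)$, and set
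\[
\ell=\min\Psi,\qquad r=\tfrac12\gamma(\hat x-\hat y-\hat\zeta)\ge r_0,\qquad
\pi=\hat\zeta/\e,\qquad q=(\hat t-\hat s)/\e .
\]

\subsection{The gradient at a contact point}

We split the penalty into two halves. For $\zeta\in Z$ and $t,s\in[0,t_0]$ let
\begin{align*}
m(\zeta)&=\frac{|\hat\zeta|^2}{4\e}+\pi\cdot\Big(\zeta-\frac{\hat\zeta}2\Big)
+\frac2\e\Big|\zeta-\frac{\hat\zeta}2\Big|^2,\\
g(t)&=\theta(t)+\frac{(\hat t-\hat s)^2}{2\e}+q(t-\hat t)+\frac2\e(t-\hat t)^2,\qquad
\tilde g(s)=q(s-\hat s)-\frac2\e(s-\hat s)^2 .
\end{align*}
Note that
\begin{equation}\label{gap}
g'(\hat t)-\tilde g'(\hat s)=\theta'(\hat t)>0 .
\end{equation}
For $z\in\cl\Omega$ we define
\begin{align*}
J(z;x,t,\zeta)&=\frac{\gamma(x-z-\zeta)^2}{2r}+m(\zeta)+g(t),&
U(z)&=-\min_{(x,t)\in A,\ \zeta\in Z}J,\\
\tilde J(z;y,s,\zeta)&=\frac{\gamma(z-y-\zeta)^2}{2r}+m(\zeta)-\tilde g(s)+r-\ell,&
\tilde U(z)&=\min_{(y,s)\in B,\ \zeta\in Z}\tilde J .
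\end{align*}
The minima are attained, and $U$ and $\tilde U$ are locally Lipschitz. We have
\[
m(\zeta_1)+m(\zeta_2)\ge\frac{|\zeta_1+\zeta_2|^2}{2\e},\qquad
g(t)-\tilde g(s)\ge\theta(t)+\frac{(t-s)^2}{2\e},\qquad
\frac{\gamma^2}{2r}+\frac r2\ge\gamma ,
\]
with equality only if $\zeta_1=\zeta_2=\hat\zeta/2$, $(t,s)=(\hat t,\hat s)$ and $\gamma=r$,
respectively. Since $\gamma$ is subadditive, it follows that
\begin{equation}\label{split}
J(z;x,t,\zeta_1)+\tilde J(z;y,s,\zeta_2)\ge\Psi(x,t,y,s,\zeta_1+\zeta_2)-\ell\ge0 .
\end{equation}
Hence $U\le\tilde U$. Equality holds at $(\hat x+\hat y)/2$, which lies in $\cl\Omega$ by convexity. So
the contact set
\[
K=\{z\in\cl\Omega:U(z)=\tilde U(z)\}
\]
is nonempty. It is compact, because $A$ or $B$ is bounded.

Let $z\in K$, and let $(x,t,\zeta_1)$ and $(y,s,\zeta_2)$ be any minimizers in the definitions of $U(z)$
and $\tilde U(z)$. We call $\xi=x-z-\zeta_1$ and $\tilde\xi=z-y-\zeta_2$ \emph{displacements at $z$}.
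Equality holds throughout \eqref{split}. Therefore $(x,\hat t,y,\hat s,\hat\zeta)$ minimizes $\Psi$, and
\begin{equation}\label{contact}
t=\hat t,\quad s=\hat s,\quad\zeta_1=\zeta_2=\hat\zeta/2,\quad
\gamma(\xi)=\gamma(\tilde\xi)=r,\quad\gamma(\xi+\tilde\xi)=2r .
\end{equation}
The possible gradients at a contact point form the set
\[
\Sigma=\{p\in\R^n:P_Zp=\pi,\ \sigma(p)=1\}.
\]
The next lemma is the only place where \eqref{R} is used.

\begin{lemma}\label{le:gradient}
There are $\hat p\in\Sigma$ and a nonempty set $K_0\subset K$, both open and closed in $K$, with the
following property. If $\xi$ is a displacement of either kind at a point of $K_0$, and if $p\in\Sigma$
satisfies $\xi/r\in\partial\sigma(p)$, then $F(p,\cdot)=F(\hat p,\cdot)$.
\end{lemma}

\begin{proof}
Let $\xi,\tilde\xi$ be any displacements at $z\in K$, one of each kind. The minimality of $\Psi$ in
$\zeta$ gives $p\in\partial\gamma(\xi+\tilde\xi)$ with $P_Zp=\pi$. In particular $p\in\Sigma$. We have
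$p\cdot(\xi+\tilde\xi)=2r$, while $p\cdot\xi\le r$ and $p\cdot\tilde\xi\le r$. So equality holds in
both, and by \eqref{polar}
\begin{equation}\label{common}
\xi/r,\ \tilde\xi/r\in\partial\sigma(p).
\end{equation}

In case (C) the set $\Sigma$ is the single point $\pi$, and we take $K_0=K$. In case (H), the points of
the vertical line through $\pi$ at which $\sigma\le1$ form a compact interval. If $\sigma\equiv1$ on this
interval, then $\Sigma$ is a point or a critical segment. By \eqref{R} we can again take $K_0=K$.

Otherwise $\Sigma=\{p^-,p^+\}$ with $p_n^-<p_n^+$, and $\sigma<1$ strictly between these points. Then
all elements of $\partial\sigma(p^+)$ have a positive last coordinate, and all elements of
$\partial\sigma(p^-)$ have a negative one. By \eqref{common}, $\xi_n$ and $\tilde\xi_n$ are nonzero and
have the same sign. Since $\xi$ and $\tilde\xi$ were chosen independently, this sign depends only on
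$z$. It splits $K$ into disjoint sets $K^+$ and $K^-$. These are closed, because limits of minimizers are
minimizers. We take for $K_0$ a nonempty one, $K^\pm$, and put $\hat p=p^\pm$.
\end{proof}

\subsection{Construction of test functions}

Let $\mathcal U$ be a compact neighborhood of $K_0$ in $\cl\Omega$ with $\mathcal U\cap K=K_0$. In case
(H) we choose the size $L$ of $D$ so large that a neighborhood of $\mathcal U$ in $\cl\Omega$ can be
identified with a subset of $\cl D\cap\{x_n<L\}$. Let $\psi\in\Lip(\cl D)$ be equal to $(U+\tilde U)/2$
on $\mathcal U$. Then
\begin{equation}\label{squeeze}
U\le\psi\le\tilde U\quad\text{on }\mathcal U,\qquad\text{and both inequalities are strict outside }K_0 .
\end{equation}
Let $\vp_a$ be the resolvent of $\psi$ from Proposition~\ref{pr:resolvent}. We fix $\hat z\in K_0$ and set
\[
c_a=\frac{\vp_a(\hat z)-\psi(\hat z)}a .
\]
Inequality \eqref{order} below, which compares the curvature of the resolvent at a new contact point with
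$c_a$, is modeled on the corresponding step in the stability proof of \cite{GP16}.

\begin{lemma}\label{le:test}
We have
\[
-\frac{n-1}r\le\liminf_{a\to0}c_a\le\limsup_{a\to0}c_a\le\frac{n-1}r ,
\]
and every accumulation point $c$ of $c_a$ as $a\to0$ satisfies
\begin{equation}\label{both}
g'(\hat t)+F(\hat p,c)\le0\le\tilde g'(\hat s)+F(\hat p,c).
\end{equation}
\end{lemma}

\begin{proof}
We begin with the lower bound for $c_a$ and the first inequality in \eqref{both}. Define $J_k$ and $U_k$
like $J$ and $U$, with $\gamma_k$ and $A_k$ in place of $\gamma$ and $A$. Let $\vp_{a,k}$ solve
\eqref{res} for $\sigma_k$, with $\delta_k=1/k$ in case (H).

\emph{Step 1: location of the maximum.} Let $z_k$ maximize $U_k-\vp_{a,k}$ over $\mathcal U$. Let
$(x_k,t_k,\zeta_k)$ be a minimizer for $U_k(z_k)$, and put $\xi_k=x_k-z_k-\zeta_k$. Every minimizer for
$U(\hat z)$ has time $\hat t\in(0,t_0)$, and can therefore be approximated by competitors for
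$U_k(\hat z)$. Hence $\liminf U_k(\hat z)\ge U(\hat z)=\psi(\hat z)$. It follows that
$(z_k,x_k,t_k,\zeta_k)$ is bounded, uniformly for $a\le1$ and large $k$.

For fixed $a$ we pass to a subsequence with a limit $(z_a,x_a,t_a,\zeta_a)$. Then $(x_a,t_a)\in A$ and
\begin{equation}\label{maxlimit}
\psi(\hat z)-\vp_a(\hat z)\le-J(z_a;x_a,t_a,\zeta_a)-\vp_a(z_a)\le U(z_a)-\vp_a(z_a)
\le\psi(z_a)-\vp_a(z_a).
\end{equation}
In particular,
\begin{equation}\label{order}
\frac{\vp_a(z_a)-\psi(z_a)}a\le c_a .
\end{equation}
As $a\to0$, the two ends of \eqref{maxlimit} tend to zero. By \eqref{squeeze}, every accumulation point
of $(z_a,x_a,t_a,\zeta_a)$ consists of a point of $K_0$ and a minimizer for $U$ at this point. We now use
\eqref{contact}. If $a$ is small and then $k$ is large, $z_k$ lies in the interior of $\mathcal U$
relative to $\cl\Omega$, and
\[
t_k\in(0,t_0),\qquad|\zeta_k|\le b,\qquad\gamma_k(\xi_k)\ge r/2,\qquad|\xi_k|\ge c_0r_0/2 .
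\]

\emph{Step 2: the point $z_k$ is not on the wall.} Let $\chi(z)=-\gamma_k(x_k-z-\zeta_k)^2/(2r)$. Up to
an additive constant, $\chi$ touches $U_k$ from below at $z_k$. So $\vp_{a,k}-\chi$ has a local minimum
relative to $\cl\Omega$ at $z_k$. Let $p_k=\nabla\chi(z_k)$. By \eqref{wulff} and the minimality of $J_k$
in $\zeta$,
\begin{equation}\label{pk}
\sigma_k(p_k)=\frac{\gamma_k(\xi_k)}r\ge\frac12,\qquad
\nabla\sigma_k(p_k)=\frac{\xi_k}{\gamma_k(\xi_k)},\qquad P_Zp_k=\nabla m(\zeta_k).
\end{equation}
Suppose that $z_k\in\partial\Omega$. Then $\nabla\vp_{a,k}(z_k)=p_k-sN$ for some $s\ge0$. By
Lemma~\ref{le:shift}, $\xi_k\cdot N(z_k)\le0$, with strict inequality in case (C). Lemma~\ref{le:flux}
with $e=-N$ and \eqref{Hk} give $\nabla H_k(\nabla\vp_{a,k}(z_k))\cdot N\le0$, again with strict
inequality in case (C). This contradicts \eqref{res}, since $\delta_k>0$ in case (H) and $\delta_k=0$ in
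case (C).

\emph{Step 3: the curvature.} Thus $z_k\in\Omega$, $\nabla\vp_{a,k}(z_k)=p_k$ and
$\nabla^2\vp_{a,k}(z_k)\ge\nabla^2\chi(z_k)$. Put
$\kappa_k=\tr(\nabla^2\sigma_k(p_k)\nabla^2\vp_{a,k}(z_k))$. By \eqref{wulff},
$\kappa_k\ge-(n-1)/\gamma_k(\xi_k)$. By \eqref{res}, \eqref{Hk} and \eqref{ek},
\[
\frac{\vp_{a,k}(z_k)-\psi(z_k)}a
\ge\kappa_k+\e_k\tr\big(\nabla^2Q_k(p_k)\nabla^2\chi(z_k)\big)=\kappa_k+o(1).
\]
Combining this with \eqref{order}, we obtain, as $k\to\infty$,
\begin{equation}\label{kappa}
-\frac{n-1}{\gamma_k(\xi_k)}\le\kappa_k\le c_a+o(1).
\end{equation}
Letting $k\to\infty$ and then $a\to0$ gives $\liminf c_a\ge-(n-1)/r$.

\emph{Step 4: the equation.} Let $(x,t)\in A_k$ be close to $(x_k,t_k)$, and let $z=z_k+x-x_k$. Then
$z\in\mathcal U$, because $z_k\in\Omega$. Using $(x,t,\zeta_k)$ as a competitor for $U_k(z)$, we find
\[
g(t_k)-g(t)\le U_k(z)-U_k(z_k)\le\vp_{a,k}(z)-\vp_{a,k}(z_k).
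\]
Therefore $\one_{A_k}(x,t)-\vp_{a,k}(z_k+x-x_k)-g(t)$ has a local maximum at $(x_k,t_k)$. If
$x_k\in\partial\Omega$, then $\nabla\sigma_k(p_k)\cdot N(x_k)>0$ by \eqref{pk} and Lemma~\ref{le:shift}.
So Definition~\ref{def:visc} applies wherever $x_k$ lies, and gives
\[
g'(t_k)+F(p_k,\kappa_k)\le0 .
\]
The vectors $p_k$ are bounded by \eqref{pk}. Let $p_a$ be an accumulation point. Since $F$ is continuous
and nonincreasing in its second variable, \eqref{kappa} yields $g'(t_a)+F(p_a,c_a)\le0$.

Finally, let $a\to0$ along a sequence such that $c_a\to c$, $p_a\to p$ and $(z_a,x_a,t_a,\zeta_a)$
converges. Then $x_a-z_a-\zeta_a$ tends to a displacement $\xi$ at a point of $K_0$. By \eqref{contact}
and \eqref{pk} we have $\sigma(p)=1$, $P_Zp=\nabla m(\hat\zeta/2)=\pi$ and $\xi/r\in\partial\sigma(p)$.
Lemma~\ref{le:gradient} gives $F(p,c)=F(\hat p,c)$, and the first inequality in \eqref{both} follows.

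\emph{Step 5: the superflow.} Define $\tilde U_k$ with $B_k$ and the polar $\tilde\gamma_k$ of
$\tilde\sigma_k$. Let $\tilde\vp_{a,k}$ solve \eqref{res} for $\tilde\sigma_k$, with $\delta_k=-1/k$ in
case (H). By Proposition~\ref{pr:resolvent}, these functions converge to the \emph{same} limit $\vp_a$.
We repeat Steps 1--4 at a minimum point $z_k$ of $\tilde U_k-\tilde\vp_{a,k}$, with a minimizer
$(y_k,s_k,\zeta_k)$ and $\xi_k=z_k-y_k-\zeta_k$.

Inequality \eqref{order} is reversed. The function $\chi(z)=\tilde\gamma_k(z-y_k-\zeta_k)^2/(2r)$
touches $\tilde U_k$ from above, up to a constant, and \eqref{pk} holds with $\tilde\sigma_k$ and
$\tilde\gamma_k$. If $z_k\in\partial\Omega$, then $\nabla\tilde\vp_{a,k}(z_k)=p_k+sN$ with $s\ge0$, and
$\xi_k\cdot N(z_k)\ge0$, strictly in case (C). This contradicts \eqref{res} as before. In place of
\eqref{kappa} we get
\[
c_a-o(1)\le\kappa_k\le\frac{n-1}{\tilde\gamma_k(\xi_k)} .
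\]
If $y_k\in\partial\Omega$, then $\nabla\tilde\sigma_k(p_k)\cdot N(y_k)<0$ by Lemma~\ref{le:shift}. Hence
$\tilde g'(s_k)+F(p_k,\kappa_k)\ge0$ wherever $y_k$ lies. The same two limits give the upper bound for
$c_a$ and the second inequality in \eqref{both}.
\end{proof}

By Lemma~\ref{le:test} an accumulation point $c$ exists, and \eqref{both} contradicts \eqref{gap}. This
completes the proof of Theorem~\ref{th:comparison}.\qed

\medskip

We denote the upper and lower relaxed limits of a sequence of functions by $\limsup^*$ and $\liminf_*$.

\begin{corollary}\label{co:comparison}
Let $\Omega$, $\sigma$, $\sigma_k$ and $\tilde\sigma_k$ be as in Theorem~\ref{th:comparison}. Let $u_k$
be subsolutions for $\sigma_k$, and let $v_k$ be supersolutions for $\tilde\sigma_k$. Suppose that
$u_k(\cdot,0)\le u_0\le v_k(\cdot,0)$ for all $k$. Then $\limsup^*u_k\le\liminf_*v_k$.
\end{corollary}

\begin{proof}
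Otherwise $\limsup^*u_k>c_1>c_2>\liminf_*v_k$ at some point. This point belongs to the upper limits of
both $A_k=\{u_k\ge c_1\}$ and $B_k=\{v_k\le c_2\}$. The initial slices lie in the disjoint closed sets
$\{u_0\ge c_1\}$ and $\{u_0\le c_2\}$. One of these is bounded, since $u_0$ is constant outside a bounded
set. This contradicts Theorem~\ref{th:comparison}.
\end{proof}

\begin{remark}\label{re:smooth}
For smooth $\sigma$, Lemma~\ref{le:critical} and the corollary, applied to constant sequences, give the
usual comparison principle for \eqref{P}. Perron's method \cite{CIL,G06} then yields a unique continuous
solution. As barriers one can take the infimum over $z$ and $\rho$ of the supersolutions
$\max_{\cl B_\rho(z)\cap\cl\Omega}u_0+(\operatorname{osc}u_0)(\chi+Mt)$ from the proof of
Lemma~\ref{le:speed}, truncated at $\sup u_0$, and the symmetric lower barrier. For bounded domains such
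existence results are classical \cite{B99,IS04}.
\end{remark}

\section{Instability at a critical coefficient}\label{sec:instability}

In this section we assume (H) and drop the normalization $w=0$. For the coefficient $\beta'$, the
boundary term of Definition~\ref{def:visc} is $\beta'-\partial_n\sigma(\nabla\vp)$.

Suppose that $\sigma$ is of class $C^2$ on an open convex cone $\mathcal C\not\ni0$, and that
$\partial_n\sigma\equiv\beta$ on $\mathcal C$. Let $u_0$ be smooth near the origin, with
\[
u_0(0)=0,\qquad p:=\nabla u_0(0)\in\mathcal C,\qquad p'\ne0 .
\]
Put $\kappa_0=\tr(\nabla^2\sigma(p)\nabla^2u_0(0))$. We assume that for some $s>0$ with
$p+se_n\in\mathcal C$,
\begin{equation}\label{incoming}
b_+:=F(p+se_n,\kappa_0)>F(p,\kappa_0)=:b_- .
\end{equation}
In words, the interface advances faster along the wall if its contact angle is decreased, and Young's
law does not distinguish between the two angles.

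We approximate $\sigma$ by
\[
\sigma_k(q)=\int_{SO(n)}\sigma(Rq)\,\eta_k(R)\,dR+\frac{|q|}k,
\]
where $\eta_k$ is a smooth approximate identity on $SO(n)$. These are smooth anisotropies. They converge
to $\sigma$ locally uniformly, and in $C^2$ on compact subsets of $\mathcal C$. Let $u_k^{\beta'}$ be the
solution for $\sigma_k$ and the coefficient $\beta'$, with initial data $u_0$.

\begin{proposition}\label{pr:jump}
There are $\delta_*>0$ and positive numbers $\delta_k\to0$ with the following property. For every small
$t>0$ there are a nonempty open set $O\subset\Omega$ and $b>0$ such that
\[
u_k^{\beta+\delta}(\cdot,t)\le-b\quad\text{and}\quad u_k^{\beta-\delta}(\cdot,t)\ge b\qquad\text{on }O,
\]
for all large $k$ and all $\delta\in[\delta_k,\delta_*]$.
\end{proposition}

\begin{proof}
Choose $\delta_*$ so that $w\pm\delta_*e_n$ lie in the interior of $W$. Let $\Gamma\subset\mathcal C$ be
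a compact neighborhood of $\{p,p+se_n\}$, and let
$\delta_k=1/k+\max_\Gamma|\partial_n\sigma_k-\beta|$. With $\eta=(b_+-b_-)/4$ and $\mu>0$, define
\[
\vp^+=u_0+sx_n+\mu|x|^2-(b_+-\eta)t,\qquad \vp^-=u_0-\mu|x|^2-(b_-+\eta)t .
\]
Since $\partial_n\sigma$ is constant on the convex set $\mathcal C$, we have
$\nabla^2\sigma(p+se_n)=\nabla^2\sigma(p)$. So we can fix $\mu$ and $\rho$ so small that, for
$|x|\le\rho$ and all large $k$,
\[
\nabla\vp^\pm\in\Gamma,\qquad
\big|F\big(\nabla\vp^\pm,\divo\nabla\sigma_k(\nabla\vp^\pm)\big)-b_\pm\big|<\eta .
\]
Thus $\vp^+$ is a strict classical supersolution of the equation for $\sigma_k$, and $\vp^-$ is a strict
classical subsolution. For $\delta\ge\delta_k$ we also have
\[
\beta+\delta-\partial_n\sigma_k(\nabla\vp^+)>0>\beta-\delta-\partial_n\sigma_k(\nabla\vp^-).
\]
By Definition~\ref{def:visc}, $u_k^{\beta+\delta}-\vp^+$ has no local maximum with $|x|<\rho$ and $t>0$,
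even on the wall. Likewise $u_k^{\beta-\delta}-\vp^-$ has no local minimum there. These statements remain
true if a nondecreasing smooth function of $t$ is added to $\vp^+$ and subtracted from $\vp^-$.

At $t=0$ we have $\vp^-\le u_0\le\vp^+$, with a margin $\mu\rho^2$ on $|x|=\rho$. By \eqref{initial} there
is $\tau>0$, independent of $k$ and $\delta$, such that $u_k^{\beta+\delta}\le\vp^+$ and
$u_k^{\beta-\delta}\ge\vp^-$ for $|x|=\rho$ and $t\le\tau$. Adding and subtracting small multiples of
$1/(\tau-t)$, we conclude that these inequalities hold for all $|x|\le\rho$ and $t<\tau$.

Since $p'\neq0$, there is a point $x\in\partial\Omega$ with $p\cdot x=t(b_++b_-)/2$ and $|x|=O(t)$. At
this point $\vp^\pm(x,t)=\mp\eta t+O(t^2)$. For small $t$ we take $b=\eta t/2$, and for $O$ the part of a
small ball around $x$ that lies in $\Omega$.
\end{proof}

\begin{example}\label{ex:cone}
Let $n\ge3$ and $\sigma(q)=\max(|q'|,|q_n|)$, so that $W$ is a double cone. Let $\beta=0$ and
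$V=-\kappa$. Take a unit vector $p$ with $-|p'|<p_n<0$, a small convex cone $\mathcal C$ around it, and
$u_0=\min(|x+p|-1,1)$. Then $\kappa_0=(n-2)/|p'|>0$ and $F(q,\kappa_0)=-|q|\kappa_0$. Hence
\eqref{incoming} holds for small $s$. So even for the Neumann problem without a driving force, the smooth
approximations of this overhanging spherical cap have no common limit.
\end{example}

\section{Well-posedness}\label{sec:wp}

We can now prove the two results of the introduction.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We normalize as in Section~\ref{sec:wall}. The solutions $u_k$ exist by Remark~\ref{re:smooth}, and they
are uniformly bounded. Corollary~\ref{co:comparison} with $v_k=u_k$ gives
$\limsup^*u_k\le\liminf_*u_k$. Hence $u_k$ converges locally uniformly to a continuous function $u$, with
$u(\cdot,0)=u_0$. Applied to two different smooth approximations, the corollary shows that $u$ does not
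depend on the approximation. Applied to the solutions $v_k$ with data $v_0\ge u_0$, it gives $v\ge u$.

Now let $u_0$ and $v_0$ be positive outside a bounded set. Suppose first that
$\{u_0\le0\}\subset\{v_0\le0\}$, but that $u\le0<v$ at some point. Choose $c_1>0$ below the value of $v$
there. The infimum of $u_0$ on $\{v_0\ge c_1\}$ is positive. So for small $c_2>0$ the set
$\{u_0\le c_2\}$ is compact and disjoint from $\{v_0\ge c_1\}$. Theorem~\ref{th:comparison}, applied to
$A_k=\{v_k\ge c_1\}$ and $B_k=\{u_k\le c_2\}$, gives a contradiction. Hence $\{u\le0\}\subset\{v\le0\}$.

Suppose next that $\{u_0<0\}\subset\{v_0<0\}$, but that $u<0\le v$ at some point. Choose $c_2<0$ above the
value of $u$ there, and then $c_1<0$ above the maximum of $v_0$ on the compact set $\{u_0\le c_2\}$. The
same application of Theorem~\ref{th:comparison} gives a contradiction, so $\{u<0\}\subset\{v<0\}$.
Exchanging $u$ and $v$ proves the last assertion.
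\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:instability}]
By Lemma~\ref{le:critical}, $W$ has a vertex $z$ with $z_n=\beta$. Let $\mathcal C$ be the interior of its
normal cone. There $\sigma(q)=z\cdot q$, so $\partial_n\sigma=\beta$ and $\nabla^2\sigma=0$. Choose a unit
vector $p\in\mathcal C$ with $p'\ne0$ and $p_n\ne0$, and let $u_0=\min(|x+p|-1,1)$. Consider the law
$V=c-\kappa$, where $c$ is the sign of $p_n$. Then $\kappa_0=0$ and $F(q,0)=c|q|$, so \eqref{incoming}
holds for small $s>0$.

Proposition~\ref{pr:jump} gives the first assertion, with $u_k^\pm=u_k^{\beta\pm\delta_k}$. For a fixed
small $\delta>0$, the coefficients $\beta\pm\delta$ are not critical, because $W$ has finitely many
vertices. By Theorem~\ref{th:main}, $u_k^{\beta\pm\delta}$ converge to the corresponding flows. Letting
$k\to\infty$ in Proposition~\ref{pr:jump} gives the second assertion.
\end{proof}

\end{document}
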